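# A Complete Invariant Test of Non-classical Photon Statistics for Multimode Optical Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $U(2)$ invariant test for subpoissonian statistics is replaced by a necessary and sufficient test of non-classical photon statistics, valid for any number of modes. It needs two photon counters and no phase reference. If an $n$-mode state of mean photon number $\bar N$ passes the test on events with at most $k$ photons, its phase average lies within trace distance $O(n^2(\bar N+1)/k)$ of a classical state. No test based on such events has a better dependence on $\bar N$ and $k$. We also determine all cases in which phase-insensitive moment matrices of fixed order are complete. Squeezed coherent states, squeezed thermal states and superpositions of coherent states are treated analytically.

## I. Introduction

Photon counts that fluctuate less than a Poisson distribution are among the simplest signs of non-classical light [1]. For several modes, such a sign should not depend on which combinations of the modes are taken as a basis. Arvind and Mukunda [2] achieved this for two modes by minimizing a Mandel-type parameter over all modes related by passive $U(2)$ transformations. A negative minimum proves non-classicality, but a nonnegative one leaves the question open. Arvind, Mukunda and Simon [3] found a stronger condition on a matrix of fluctuations, and raised the problem of finding such conditions at higher orders. Ivan *et al.* [4] developed the matrix condition further, again as a sufficient sign of non-classicality.

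For one mode, Hankel matrices give a complete description of classical photon statistics [5], and tight inequalities are known for various finite sets of data [6]. Many inequalities have been derived for two fixed detectors [7]. Sperling, Vogel and Agarwal [8] showed how to reconstruct the phase-averaged quasiprobability of two modes with a variable four-port, and obtained criteria from its generating function. Hierarchies of moment matrices [9] and filtered quasiprobabilities [10] provide general criteria when carried to arbitrary order. Ohst *et al.* [11] showed that at fixed order the moment matrices of one mode can miss phase-sensitive non-classicality, and asked about several modes. To our knowledge, none of these works bounds how non-classical a multimode state can be after passing a test of finite order.

We show here that the survey over modes of Ref. [2] becomes complete when a second counter collects the light outside the chosen mode. Each setting can be examined on its own, without reconstructing the state. The test comes with an error bound at every finite photon-number resolution, and the rate is optimal. At the order considered in Ref. [2], we prove that the condition of Ref. [3] is sufficient for a classical model of two modes. We also give a new inequality showing that it is insufficient for three.

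Some of our tools have precedents. Polynomial smoothing kernels were used for finite-dimensional separability in Ref. [12], and concentrated class functions on unitary groups in Ref. [13]. The passage from binomial to Poisson mixtures appears in work on particle entanglement [14]. The chord construction of Section II C adapts ideas used for spin one and for quadratic optimization [15].

Section II defines the test and derives its properties. Section III treats the three families of states considered in Ref. [2], now with any number of modes. Section IV has concluding remarks, and the Appendix constructs a random interferometer needed in the derivation.

## II. $U(n)$ Invariant Criterion for Non-classical Photon Statistics of Multimode Systems

### A. Kinematics and definition

Consider $n\ge2$ modes with annihilation operators $a_r$, total photon number $\hat N$ and coherent states $|z\rangle$, $z\in\mathbb C^n$. A state is classical if it is a probability mixture of coherent states.

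Passive optics and photon counting without a phase reference see only the phase average
$$\bar\rho=\sum_N\Pi_N\,\rho\,\Pi_N ,$$
where $\Pi_N$ projects on $N$ photons. We say that $\rho$ has classical photon statistics if $\bar\rho$ is classical. Departures from this are measured by the non-classical distance [16]
$$\delta(\rho)=\inf_{\sigma\ \rm classical}T(\bar\rho,\sigma),\qquad T(\rho,\sigma)=\tfrac12\|\rho-\sigma\|_1 .\tag{2.1}$$

A unit vector $\alpha\in\mathbb C^n$ defines the mode $a(\alpha)=\sum_r\bar\alpha_ra_r$. Counting photons in this mode alone cannot give a complete test, at any order. For example, take the two-mode state
$$\rho=\sum_{N\ge1}\frac{e^{-1}}{(N-1)!}\,\frac{\Pi_N}{N+1}.\tag{2.2}$$
In every mode the probability of $j$ photons is $\sum_{N\ge j}e^{-1}N/(N+1)!=e^{-1}/j!$, which is exactly poissonian. Yet the state has no vacuum component, so it is non-classical.

Let $p_\alpha(j,l)$ be the probability of $j$ photons in the mode $\alpha$ and $l$ photons in all orthogonal modes together. Define a linear functional on polynomials by
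$$L_\alpha(x^jy^l)=j!\,l!\,p_\alpha(j,l).\tag{2.3}$$
In the coherent state $|z\rangle$ it is
$$L_\alpha(F)=e^{-|z|^2}F\big(|\alpha^\dagger z|^2,\ |z|^2-|\alpha^\dagger z|^2\big).\tag{2.4}$$

For $k\ge1$ we now set
$$Q_k(\rho)=\min_\alpha\ \min_{\mu,\nu,h}\ L_\alpha(x^\mu y^\nu h^2).\tag{2.5}$$
Here $\mu,\nu\in\{0,1\}$, and $h(x,y)$ is a real polynomial with coefficient vector of unit length and $\mu+\nu+2\deg h\le k$. The inner minimum is the least eigenvalue among at most four Hankel matrices. Their entries involve only events with $j+l\le k$.

A passive transformation relabels the vectors $\alpha$, so $Q_k$ is $U(n)$ invariant. It is also nonincreasing in $k$.

The test of Ref. [2] is a limiting case of $k=2$. Let $\hat n=a(\alpha)^\dagger a(\alpha)$ have finite variance, and attenuate the field with transmissivity $t\to0$. Then
$$t^{-2}L_\alpha\big((x-t\langle \hat n\rangle)^2\big)\longrightarrow\langle{:}\hat n^2{:}\rangle-\langle \hat n\rangle^2,$$
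where the averages refer to the unattenuated field. This is the numerator of the parameter of Ref. [2].

Our main result consists of the following three properties.

**(a) Completeness.** A state has classical photon statistics if and only if $Q_k(\rho)\ge0$ for every $k$. Equivalently, each $p_\alpha$ separately is a mixture of products of two Poisson distributions.

**(b) Error bound.** If $Q_k(\rho)\ge0$, then
$$\delta(\rho)\le C(n+1)^2\epsilon_k,\qquad \epsilon_k=\Big\langle\min\Big(1,\frac{\hat N+1}{k}\Big)\Big\rangle\le\frac{\bar N+1}{k}.\tag{2.6}$$
Here $\bar N=\langle\hat N\rangle$, and $C$ is an absolute constant; $C=5000$ will do.

**(c) Optimality.** For every $k\ge1$ and $0<E\le k+2$, there is a state with $\bar N\le E$ that agrees with a classical state on the subspace $\hat N\le k$ and has $\delta\ge E/(4k+8)$.

By (b), non-classical statistics are detected as soon as $k>C(n+1)^2(\bar N+1)/\delta$. By (c), for fixed $n$ and an energy bound $E\ge1$, even full tomography of the sectors $\hat N\le k$ improves the worst-case guarantee by at most a constant factor.

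### B. Derivation of the three properties

For (b) we construct a classical state close to $\bar\rho$. We adjoin a bright reference mode, mix it weakly and randomly with the field, and discard it. This mode is only a device of the proof.

Put $d=n+1$ and label the reference mode by $0$. The Appendix constructs a random hermitian $d\times d$ matrix $H$ with the following properties.

1. Its distribution is invariant under unitary conjugation and under $H\to-H$.
2. It is small: $\eta:=\mathbb E(H^2)_{00}=d^{-1}\,\mathbb E\,{\rm tr}H^2\le4\pi^4d^2/k^2$.
3. For every unit vector $\xi$, the ray of $e^{iH}\xi$ has density $\omega(|w^\dagger\xi|^2)$ with respect to the uniform measure $dw$ on rays. Here $\omega$ is a fixed polynomial of degree at most $k/4$, nonnegative on $[0,1]$.

Let $\sigma_0$ be the phase-averaged coherent state of amplitude $\kappa=\sqrt{k/2}$. Define
$$\tau=\mathbb E\big[e^{i\hat H}(\sigma_0\otimes\bar\rho)e^{-i\hat H}\big],\qquad \hat H=\sum_{r,s=0}^nH_{rs}a_r^\dagger a_s .\tag{2.7}$$
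This state is block diagonal in the photon number $K$ of all $d$ modes. Call its blocks $\tau_K$.

*The mixing changes the state little.* The input in (2.7) is a mixture of vectors $\Psi=|z_0\rangle\otimes\psi$, where $|z_0|=\kappa$ and $\psi$ has a definite photon number $N$. We may replace $\hat H$ by $X=\hat H-\kappa^2H_{00}$.

Averaging over the sign of $H$ turns $P=|\Psi\rangle\langle\Psi|$ into $\cos X\,P\cos X+\sin X\,P\sin X$. The trace distance of this state from $P$ is at most
$$\|(1-\cos X)\Psi\|+\tfrac12\|\sin X\,\Psi\|^2\le\|X^2\Psi\| .$$

Displace the reference mode to the vacuum. Then $X$ becomes $\hat H+\bar z_0a_H+z_0a_H^\dagger$, with $a_H=\sum_sH_{0s}a_s$. On vectors with at most $N+1$ photons its norm is at most
$$(N+1)\|H\|+2\kappa\sqrt{(N+2)(H^2)_{00}} .$$
Applying this bound twice and averaging gives
$$\mathbb E\|X^2\Psi\|\le\eta\,[\,2d(N+1)^2+4k(N+2)\,].$$
If $d(N+1)\le k$, the right side is at most $10\eta k(N+1)$. Otherwise we bound the trace distance by $1\le d\min(1,(N+1)/k)$. Convexity now yields
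$$T(\tau,\sigma_0\otimes\bar\rho)\le40\pi^4d^2\epsilon_k .\tag{2.8}$$

*The blocks are given by two-counter statistics.* Represent a ray by a unit vector $w=(c,s\alpha)$ with $c,s\ge0$. Let $|w;K\rangle$ be the state with $K$ photons in the mode $w$. For $k/4\le K\le k$, the expression
$$F_K(u,v)=(u+v)^K\,\omega\Big(\frac u{u+v}\Big)$$
is a homogeneous polynomial of degree $K$, nonnegative for $u,v\ge0$. Substitute
$$u=|c\kappa+s\zeta|^2,\qquad v=|s\kappa-c\zeta|^2+y,\tag{2.9}$$
and average over the phase of $\zeta$. The result is a polynomial $F_{K,w}(x,y)$ in $x=|\zeta|^2$ and $y$. We claim that
$$\tau_K=\frac{e^{-k/2}}{K!}\int dw\ L_\alpha(F_{K,w})\ |w;K\rangle\langle w;K| .\tag{2.10}$$

First let $\rho=|z\rangle\langle z|$, and put $Z=(\kappa e^{i\varphi},z)$. The $K$-photon block of $|Z\rangle\langle Z|$ has weight $e^{-|Z|^2}|Z|^{2K}/K!$, with all photons in the mode along $Z$. The mixing moves this ray to $w$ with density $\omega(|w^\dagger Z|^2/|Z|^2)$.

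With $\zeta=e^{-i\varphi}\alpha^\dagger z$ and $y=|z|^2-|\zeta|^2$, we have $|w^\dagger Z|^2=u$ and $|Z|^2=u+v$. Averaging over $\varphi$ and using (2.4) gives (2.10).

Both sides of (2.10) are linear in the compression of $\rho$ to the finite-dimensional space $\hat N\le K$. Compressed coherent projectors span all operators on that space, since an operator with vanishing coherent-state expectations is zero. Hence (2.10) holds for every $\rho$.

*The weights are nonnegative.* Since $F_K\ge0$ on the quadrant, it factors into squares, nonnegative quadratic forms, and linear forms with nonnegative coefficients. It is therefore a sum of terms $u^\mu v^\nu f(u,v)^2$ of degree $K$, with $\mu,\nu\in\{0,1\}$.

After the substitution (2.9) it is a sum of terms $y^\nu|R(\zeta,\bar\zeta,y)|^2$. Each has degree at most $K$ if $\zeta$ and $\bar\zeta$ are given degree $\frac12$. Write
$$R=\sum_{q\ge0}\zeta^qR_q(x,y)+\sum_{q<0}\bar\zeta^{\,|q|}R_q(x,y).$$
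The phase average of $|R|^2$ is $\sum_qx^{|q|}|R_q|^2$. Separating real and imaginary parts shows that $F_{K,w}$ is a sum of terms $x^\mu y^\nu h^2$ of degree at most $k$. Thus $Q_k\ge0$ makes every weight in (2.10) nonnegative.

*Discarding the reference mode.* The reduced state of $|w;K\rangle$ is a binomial mixture of number states of the mode $\alpha$, with parameters $K$ and $s^2$. This binomial law is within total variation distance $s^2$ of the Poisson law of mean $Ks^2$ [17].

Replace each such state by the corresponding phase-averaged coherent state. Replace the blocks outside $k/4\le K\le k$ by the vacuum. This defines a classical state $\sigma$, and there are two errors to estimate.

The number $K$ can leave the interval only if $N>k/4$, or if the reference count differs from $k/2$ by more than $k/4$. By the Markov and Chebyshev inequalities, this has probability at most $4\epsilon_k+8/k\le12\epsilon_k$. We have used $\epsilon_k\ge1/k$.

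Inside the interval we have $s^2\le(4/k)Ks^2$, and $Ks^2$ is the mean photon number of the original $n$ modes. Only inputs with $N\le k$ contribute, and they supply at most $k\epsilon_k$ photons on average. The reference mode adds at most
$$\tfrac k2\,\mathbb E\big[1-|(e^{iH})_{00}|^2\big]\le k\eta/2 .$$
There is no interference term, because $\sigma_0$ is phase averaged. The Poisson replacement therefore costs at most $4\epsilon_k+2\eta\le(4+8\pi^4d^2)\epsilon_k$.

Adding these errors to (2.8) gives
$$T(\bar\rho,\sigma)\le(48\pi^4d^2+16)\,\epsilon_k ,$$
which proves (b).

We turn to (a). If $\bar\rho$ is classical, each $p_\alpha$ is a mixture of Poisson products, and this implies $Q_k\ge0$ by (2.4).

Conversely, suppose all $Q_k\ge0$. Dominated convergence gives $\epsilon_k\to0$, even when $\bar N$ is infinite, so $\bar\rho$ is a trace-norm limit of classical states. Their normally ordered characteristic functions converge pointwise to that of $\bar\rho$, which is continuous. By Lévy's continuity theorem it is the Fourier transform of a probability measure. Hence $\bar\rho$ is classical.

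For (c), mix the vacuum with a phase-averaged coherent state of mean photon number $2k$, giving the latter the weight $\varepsilon=E/(k+2)$. Move all the probability in $\hat N>k$ to a state with $k+2$ photons. The sectors $\hat N\le k$ are unchanged, and $\bar N\le E$.

A Poisson law of mean $2k$ has median $2k$, so the new distribution of the total count has
$$p(k+2)\ge\varepsilon/2,\qquad p(k+1)=p(k+3)=0 .$$
Every Poisson law, and hence every classical state, obeys $p(N)\le p(N-1)+p(N+1)$ for $N\ge1$. This is because $N/I+I/(N+1)\ge\sqrt2$ for every intensity $I>0$. A violation of this inequality is at most $2\delta$, so $\delta\ge\varepsilon/4$.

### C. Correlation functions of fixed order

Ref. [2] works with correlation functions, and we now ask what can be decided from these alone. The *data of order $k$* are the averages
$$\langle a^\dagger_{r_1}\cdots a^\dagger_{r_j}a_{s_1}\cdots a_{s_j}\rangle,\qquad j\le k,$$
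assumed finite.

The moment-matrix test of order $k$ requires $\langle{:}|f|^2{:}\rangle_{\bar\rho}\ge0$ for all polynomials $f(z,\bar z)$ of degree at most $k$. For $k=2$, the linear and purely holomorphic or antiholomorphic quadratic parts of $f$ give conditions that every state satisfies. What remains is the condition of Refs. [3,4]:
$$\Gamma(A):=\langle{:}\hat A^2{:}\rangle-\langle\hat A\rangle^2\ge0,\qquad \hat A=\sum_{r,s}A_{rs}a_r^\dagger a_s,\tag{2.11}$$
for all hermitian $A$. Ref. [2] examines only $A=\alpha\alpha^\dagger$. The exact reach of these tests is as follows.

**(d)** For two modes, $\Gamma\ge0$ if and only if the second-order data are those of a classical state. A mixture of eight phase-averaged coherent states then suffices.

**(e)** Passing the moment-matrix test of order $k$ guarantees that the data of an $n$-mode state are a limit of classical data exactly when $n=1$, $k=1$, or $(n,k)=(2,2)$.

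In (d), necessity holds because $\Gamma(A)$ is a variance in a classical state. For sufficiency put $G_{rs}=\langle a_s^\dagger a_r\rangle$.

If $G$ is singular, at most one mode is occupied. Apart from the vacuum case, the data are $\bar N>0$ and $g=\langle{:}\hat N^2{:}\rangle\ge\bar N^2$. They are reproduced by the intensity $g/\bar N$ with probability $\bar N^2/g$, and the vacuum otherwise.

If $G>0$, write $\Gamma(A)=\sum_{j=1}^4({\rm tr}AV_j)^2$ with hermitian $V_j$. The determinant is a quadratic form on hermitian $2\times2$ matrices. The normally ordered average of the identity $\det(zz^\dagger)=0$ therefore reads
$$\det G+\sum_j\det V_j=0 .$$
Every real symmetric matrix is orthogonally similar to one with constant diagonal. So we can recombine the $V_j$ orthogonally, leaving $\Gamma$ unchanged, until each $\det V_j=-\frac14\det G$.

The quadratic $\det(G+tV_j)$ then has roots $t_j^-<0<t_j^+$ with product $-4$. Between the roots the matrix is positive definite. At the roots it is positive semidefinite and singular, so it has the form $z_j^\pm z_j^{\pm\dagger}$. Give $z_j^\pm$ the probability
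$$\frac{|t_j^\mp|}{4(t_j^+-t_j^-)} .$$
In this ensemble $zz^\dagger$ has mean $G$, and $z^\dagger Az$ has variance $\Gamma(A)$. By polarization all the second-order data are reproduced, which proves (d).

In (e), the case $n=1$ is known [5,11]. For $k=1$ a thermal state reproduces any $G$, and the case $(2,2)$ is (d). It remains to give counterexamples.

*Three or more modes, $k=2$.* Every $z$ satisfies $|z_3|^2\le|z_1|^2+|z_2|^2+|z_1^2+z_2^2+z_3^2|$. Hence classical data, and their limits, obey
$$\langle a_3^\dagger a_3-a_1^\dagger a_1-a_2^\dagger a_2\rangle\le\langle B^\dagger B\rangle^{1/2},\qquad B=a_1^2+a_2^2+a_3^2 .\tag{2.12}$$
Let $\Pi$ project on the five-dimensional space of two-photon states of these modes that are annihilated by $B$. Take
$$\rho=\tfrac9{10}|000\rangle\langle000|+\tfrac1{20}|001\rangle\langle001|+\tfrac1{100}\Pi ,\tag{2.13}$$
with any further modes empty. The left side of (2.12) is $1/60$ and the right side is zero. However,
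$$\langle{:}\hat A^2{:}\rangle=\tfrac1{50}\big[\tfrac12({\rm tr}A)^2+\tfrac12{\rm tr}A^2-\tfrac13{\rm tr}AA^T\big]\ge\tfrac1{300}\big[3({\rm tr}A)^2+A_{33}^2\big],$$
$$\langle\hat A\rangle^2=\tfrac1{400}\big(A_{33}+\tfrac23{\rm tr}A\big)^2\le\tfrac{31}{10800}\big[3({\rm tr}A)^2+A_{33}^2\big].$$
Thus $\Gamma\ge0$, and (2.12) detects a state missed by every phase-insensitive moment matrix of the same order.

*Two or more modes, $k\ge3$.* As in Ref. [11] we use Motzkin's polynomial [18], here in the intensities $I_r=|z_r|^2$:
$$P=I_1^2I_2+I_1I_2^2-3I_1I_2+1\ge0 .$$
It is not a sum of squares, even for real $z$. Among phase-invariant polynomials of degree at most $2k$, the sums of squares form a closed cone. Some linear functional $\Lambda$ is therefore nonnegative on this cone and negative on $P$.

Adding a small multiple of a thermal average makes $\Lambda$ strictly positive on nonzero sums of squares. Normalize $\Lambda(1)=1$, and multiply its moments of order $j$ by $t^j$.

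A triangular linear system now determines a hermitian operator with these moments, commuting with $\hat N$ and supported on $\hat N\le k$. In multi-index notation its $j$-photon block is
$$t^j\Big[\Lambda(z^{\mathbf m}\bar z^{\mathbf m'})/\sqrt{\mathbf m!\,\mathbf m'!}+O(t)\Big],\qquad|\mathbf m|=|\mathbf m'|=j .$$
These blocks are positive definite for small $t>0$, so the operator is a state. It passes the test of order $k$, while $\langle{:}P(z/\sqrt t){:}\rangle<0$. This completes the proof of (e).

## III. Application to Multimode Squeezed Coherent States, Squeezed Thermal States and Superpositions of Coherent States

The failure exhibited by (2.13) does not occur in any of these three families. For each of them, with any number of modes, we decide exactly when the second-order data are classical.

### A. The case of squeezed coherent states

We begin with an arbitrary Gaussian state. Put $M_{rs}=\langle a_ra_s\rangle$ and $\gamma_r=\langle a_r\rangle$; the means are not subtracted from $G$ and $M$. Wick's rule gives
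$$\Gamma(A)={\rm tr}(AGAG)+{\rm tr}(AMA^T\bar M)-2(\gamma^\dagger A\gamma)^2 .\tag{3.1}$$

An invertible substitution $z\to Sz$ preserves both the positivity of $\Gamma$ and the existence of a classical model. After discarding empty modes, Takagi's factorization lets us arrange
$$SGS^\dagger=1,\qquad SMS^T={\rm diag}(m_1,m_2,\dots),\qquad m_1\ge m_2\ge\dots\ge0 .$$
Write $\gamma$ again for $S\gamma$. Then (3.1) becomes
$$\sum_{r,s}\big[(1+m_rm_s)({\rm Re}A_{rs})^2+(1-m_rm_s)({\rm Im}A_{rs})^2\big]-2(\gamma^\dagger A\gamma)^2 .$$
This is a diagonal form minus one square. By the Cauchy–Schwarz inequality it is nonnegative if and only if
$$m_1m_2\le1,\qquad \sum_{r,s}\left[\frac{({\rm Re}\,\gamma_r\bar\gamma_s)^2}{1+m_rm_s}+\frac{({\rm Im}\,\gamma_r\bar\gamma_s)^2}{1-m_rm_s}\right]\le\frac12 .\tag{3.2}$$
Terms with zero numerator are omitted, and any other term with zero denominator is infinite. For one occupied mode we set $m_2=0$.

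Now let the state be pure. A passive transformation makes it a product of $q$ displaced squeezed modes and some coherent modes. For $q=0$ it is classical. Otherwise there are three possibilities.

If $q\ge3$, consider the real quadratic form $\xi\mapsto\langle{:}(\xi^\dagger a+{\rm h.c.})^2{:}\rangle$. It is a form with $q$ negative directions plus the square of a mean, so it has at least two negative directions. In the normal form its eigenvalues are $2(1\pm m_r)$. Hence $m_2>1$, and (3.2) fails whatever the displacement.

If some coherent mode has nonzero amplitude, let $\hat A$ be its interference term with a squeezed mode. Then $\Gamma(A)$ is a positive multiple of a normally ordered quadrature variance. It is negative for a suitable phase.

In the remaining case at most two modes are occupied, and (d) applies.

Condition (3.2) is therefore necessary and sufficient for classical second-order data for every pure Gaussian state. By (d), the same holds for every mixed two-mode Gaussian state.

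### B. The case of squeezed thermal states

Here $\gamma=0$, and (3.1) shows that no mode is subpoissonian. We show that the second-order data are classical if and only if $m_1m_2\le1$. Necessity follows from (3.2).

The nonzero moments to be reproduced are
$$\langle|z_r|^2\rangle=1,\quad\langle|z_r|^4\rangle=2+m_r^2,\quad\langle|z_r|^2|z_s|^2\rangle=1,\quad\langle z_r^2\bar z_s^2\rangle=m_rm_s\quad(r\ne s).\tag{3.3}$$
If $m_1\le1$, a Gaussian ensemble has these moments.

If $m_1>1$, mix the following two ensembles. In each of them the $z_r$ are independent and symmetric under change of sign.

- With probability $1-m_1^{-2}$, take $z_1=0$. The other $z_r$ are circular Gaussian variables of unit mean intensity.
- With probability $m_1^{-2}$, take $z_1$ real, with second moment $m_1^2$ and fourth moment $m_1^2(2+m_1^2)$. The other $z_r$ are Gaussian with $\langle|z_r|^2\rangle=1$ and $\langle z_r^2\rangle=m_1m_r$.

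The second ensemble exists because $m_1^2(2+m_1^2)\ge m_1^4$ and $m_1m_r\le1$. Averaging the two gives exactly (3.3).

For example, take two thermal modes at inverse temperature $\beta$, acted on by $\exp[\frac14(a\mp b)(a_r^{\dagger2}-a_r^2)]$ with $a\ge b\ge0$. With $t=\tanh(\beta/2)$, the values of $m_r$ are
$$\frac{\sinh(a\pm b)}{\cosh(a\pm b)-t}.$$
The data are non-classical precisely when
$$t^2-2t\cosh a\cosh b+\cosh2b<0 .\tag{3.4}$$
The fluctuation matrix of such two-mode states was examined in Ref. [3]. We now know that no other condition on the same data can enlarge the region (3.4).

### C. The case of superposition of coherent states

Let the state be proportional to $|u\rangle+c|v\rangle$, with $u,v\in\mathbb C^n$ and $c\ne0$. If $W$ is the squared norm of this vector, then
$$W\langle{:}\hat A^j{:}\rangle=(u^\dagger Au)^j+|c|^2(v^\dagger Av)^j+2\,{\rm Re}\big[c\langle u|v\rangle(u^\dagger Av)^j\big].\tag{3.5}$$

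If $u$ and $v$ are linearly independent, we can choose a hermitian $A$ with $u^\dagger Au=v^\dagger Av=0$ and $u^\dagger Av$ arbitrary. A suitable phase makes $\langle{:}\hat A^2{:}\rangle$ negative. Every such superposition is therefore non-classical at second order.

If $u$ and $v$ are dependent, only one mode is occupied. By (d), the sign of its Mandel parameter decides the question.

## IV. Concluding Remarks

Counting a variable mode together with its complement, and testing each setting separately, reveals all non-classical photon statistics in any number of modes. For fixed $n$ and energy bound $E\ge1$, the largest non-classical distance that can escape counters of resolution $k\ge E$ is of order $E/k$.

In the terminology of Ref. [3], property (a) says that every semiclassical-II state becomes strongly non-classical after some $U(2)$ transformation. Those two classes thus differ only by the choice of modes.

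We have not optimized the constant in (2.6), and we do not know the best dependence on $n$. The bound concerns exact probabilities at all settings, so sampling errors require a separate analysis. We also leave open whether (3.2) is sufficient for Gaussian states of three or more modes that are both mixed and displaced.

## Appendix

We construct the random matrix $H$ of Section II B. Let $J=\lfloor k/4d\rfloor+1$, so that $(J-1)d\le k/4$ and $J\ge k/4d$. Take the Fejér–Korovkin polynomial
$$f(t)=\sqrt{\frac2{J+1}}\ \sum_{l=0}^{J-1}\sin\frac{\pi(l+1)}{J+1}\ t^l .$$
The measure $|f(e^{i\theta})|^2d\theta/2\pi$ on $[-\pi,\pi]$ is a probability measure, under which $\cos\theta$ has mean $\cos\frac\pi{J+1}$. Since $\theta^2\le\frac{\pi^2}2(1-\cos\theta)$, the mean of $\theta^2$ is at most
$$\frac{\pi^4}{4J^2}\le\frac{4\pi^4d^2}{k^2}.\tag{A1}$$

For $g\in U(d)$ with eigenvalues $t_j=e^{i\theta_j}$, define
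$$\phi(g)=\frac{\det\big[t_j^{J(l-1)}f(t_j)\big]_{l,j=1}^d}{\det\big[t_j^{\,l-1}\big]_{l,j=1}^d}.\tag{A2}$$
The numerator is alternating, so $\phi$ is a symmetric polynomial. Its degree in each $t_j$ is at most $D=(J-1)d$.

Draw $g$ with density $|\phi|^2$ relative to Haar measure. Write $g=e^{iH}$ with the eigenvalues of $H$ in $(-\pi,\pi]$.

By Weyl's integration formula the eigenangles have density
$$\frac1{d!}\,\Big|\det\big[t_j^{J(l-1)}f(t_j)\big]\Big|^2$$
relative to $\prod_jd\theta_j/2\pi$. The functions $t^{J(l-1)}f(t)$ are orthonormal, since they contain disjoint sets of powers. The density is therefore normalized, and each angle has marginal density $|f|^2$.

The distribution is invariant under conjugation because $\phi$ is a class function. It is invariant under $H\to-H$ because $f$ has real coefficients. Together with (A1), this gives properties 1 and 2.

For property 3, let $\mathcal S$ be the subgroup fixing the ray of $\xi$. The density of the ray of $g\xi$ at $w$ is
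$$\int_{\mathcal S}|\phi(g_wg')|^2\,dg',\tag{A3}$$
where $g_w$ is any unitary taking the ray of $\xi$ to $w$. Since $\phi$ is a class function, (A3) depends only on $|w^\dagger\xi|^2=\cos^2\vartheta$. We may therefore take $g_w$ to be a plane rotation through the angle $\vartheta$.

A symmetric polynomial of degree at most $D$ in each variable has total degree at most $D$ in the elementary symmetric functions. These functions are ${\rm tr}\,\wedge^j(g_wg')$. The eigenvalues of $\wedge^jg_w$ are among $1$ and $e^{\pm i\vartheta}$, with eigenvectors independent of $\vartheta$. Each of these functions thus has trigonometric degree at most one.

It follows that (A3) is a nonnegative trigonometric polynomial of degree at most $2D$. It is even and has period $\pi$, so it is a polynomial $\omega$ in $\cos^2\vartheta$ of degree at most $D\le k/4$. This is property 3.
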